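\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\xx}{{\mathbf{x}}}
\newcommand{\yy}{{\mathbf{y}}}
\newcommand{\II}{{\mathbf{I}}}
\newcommand{\TT}{{\mathbf{T}}}
\newcommand{\Hom}{{\mathrm{Hom}}}
\newcommand{\Sym}{{\mathrm{Sym}}}
\newcommand{\tr}{{\mathrm{tr}}}

\begin{document}

\title[Point loci and diagonal coinvariant algebras]
{Point loci and the nonsmoothability of diagonal coinvariant algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $DR_n$ be the diagonal coinvariant algebra of the symmetric group $S_n$. The classical coinvariant algebra and its combinatorial generalizations in one set of variables are studied by deforming them to finite sets of points. We prove that $DR_n$ has no such deformation. For $n \geq 3$ it is not the orbit harmonics ring of any point locus, symmetric or not. For $n \geq 4$ it is not smoothable, and every component of the Hilbert scheme of points which contains it is elementary. It follows that $DR_n$ is then not the cohomology ring of any smooth projective variety with a nontrivial torus action. We obtain these results, and their analogs in any number $m \geq 2$ of sets of variables, by calculating all first order deformations of negative degree.
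\end{abstract}

\maketitle

\section{Introduction}
\label{Introduction}

The symmetric group $S_n$ acts on $\CC[\xx_n] := \CC[x_1, \dots, x_n]$ by permuting subscripts. The {\em coinvariant algebra} $R_n$ is the quotient of $\CC[\xx_n]$ by the ideal generated by the homogeneous invariants of positive degree. Two descriptions of $R_n$ account for much of its combinatorics. The first is Borel's: $R_n$ is the cohomology ring of the flag variety.

The second uses a finite set of points. For an ideal $J$ in a polynomial ring, let $\TT(J)$ be the ideal spanned by the top degree homogeneous components of the elements of $J$. If $Y$ is a finite set with vanishing ideal $\II(Y)$, the quotient by $\TT(\II(Y))$ is a graded algebra of dimension $|Y|$, called the {\em orbit harmonics ring} of the {\em point locus} $Y$. The algebra $R_n$ is the orbit harmonics ring of any $S_n$-orbit in $\CC^n$ with $n!$ points.

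Both descriptions have been widely generalized; see \cite{Survey} for a survey.
\begin{itemize}
\item Garsia and Procesi \cite{GP} showed that an arbitrary $S_n$-orbit gives the cohomology ring of a Springer fiber.
\item Haglund, Rhoades, and Shimozono \cite{HRS} used a locus of ordered set partitions to construct their rings for the Delta Conjecture. These are the cohomology rings of varieties of spanning line configurations \cite{PR}.
\item Griffin \cite{Griffin} found loci containing both of these families. His rings are the cohomology rings of the $\Delta$-Springer varieties \cite{GLW}.
\item Rhoades and Wilson \cite{RW} used a locus of tail positive words to study a quotient $R_{n,k,r}$. They asked whether the structure constants of its Schubert basis count intersections in varieties.
\end{itemize}
The two descriptions are linked by torus actions: the point locus is a general fiber of the spectrum of equivariant cohomology (see \cite{GM, Chou}).

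Many of these rings were introduced as a step toward a theory in two sets of variables. The basic object of that theory is the case $m = 2$ of the following definition.

\begin{defn}
Let $S_n$ act diagonally on the polynomial ring in $m$ sets of $n$ variables. Let $I_n^{(m)}$ be the ideal generated by the homogeneous invariants of positive degree and let $R_n^{(m)}$ be the quotient ring. The {\em diagonal coinvariant algebra} is $DR_n := R_n^{(2)}$.
\end{defn}

Haiman \cite{Haiman} proved that $DR_n$ has dimension $(n+1)^{n-1}$ and bigraded Frobenius image $\nabla e_n$. Rhoades and Wilson \cite[Conj. 5.2]{RW} placed $DR_n = DR_{n,0}$ in a family of rings $DR_{n,k}$ with conjectured Frobenius image $\Delta_{h_k} \nabla e_n$. To carry the methods listed above into this setting, one would first need a point locus or a flag-like variety for $DR_n$.

An $S_n$-stable locus is easy to rule out. The trivial representation occurs once in $DR_n$, so the locus would be a single orbit, and orbits are too small. This leaves open a locus without symmetry, indexed perhaps by trees or parking functions, as well as more general deformations. We show that none of these exists.

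\begin{theorem}
\label{locus-theorem}
Let $m \geq 2$ and $n \geq 3$. Every ideal $J$ with $\TT(J) = I_n^{(m)}$ has exactly one zero, and if $n \geq m+2$ then $J$ is a translate of $I_n^{(m)}$. In particular, $R_n^{(m)}$ is not the orbit harmonics ring of any point locus.
\end{theorem}

The hypotheses $m \geq 2$ and $n \geq 3$ are sharp. A regular orbit is a locus when $m = 1$, and the vertex set of an $m$-simplex is a locus when $n = 2$.

A finite-dimensional algebra is {\em smoothable} if it is a flat limit of coordinate rings of reduced finite sets. Orbit harmonics rings are smoothable. At the other extreme, a component of the Hilbert scheme of points is {\em elementary} if each subscheme it parametrizes is supported at a single point.

\begin{theorem}
\label{smoothing-theorem}
Let $m \geq 2$ and $n \geq m+2$. Every component of the Hilbert scheme of points in $\CC^{mn}$ which contains $I_n^{(m)}$ is elementary. In particular, $DR_n$ is not smoothable for any $n \geq 4$.
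\end{theorem}

\begin{theorem}
\label{variety-theorem}
Let $m \geq 2$ and $n \geq m+2$. Let $X$ be a compact manifold with a smooth circle action, or a complex variety with a $\CC^*$-action. Suppose that $X$ has no odd cohomology and that $H^*(X;\CC) \cong R_n^{(m)}$ as ungraded algebras. Then the fixed locus of $X$ is connected.

In particular, for $n \geq 4$ the ring $DR_n$, placed in any even degrees, is not the cohomology ring of a smooth projective variety with a nontrivial $\CC^*$-action.
\end{theorem}

The presence of two sets of variables does not by itself cause this behavior. The Garsia--Haiman rings \cite{GH} are quotients of $DR_n$, and the $n!$ theorem \cite{Haiman01} shows that they are orbit harmonics rings. There are also positive results about $DR_n$ as a {\em module}. Gordon \cite{Gordon} deformed it to a representation of a rational Cherednik algebra, and Carlsson and Oblomkov \cite{CO} realized it through the homology of an affine Springer fiber. Our theorems concern its ring structure.

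We detect nonsmoothability by the method of trivial negative tangents, which goes back to Iarrobino and Emsalem \cite{IE} and was developed by Jelisiejew \cite{Jelisiejew}. Our main task is to calculate the negative degree part of $\Hom(I_n^{(m)}, R_n^{(m)})$ for all $n$ and $m$; the answer is Theorem~\ref{tangent-theorem}. We do this without using a basis or a character formula for $R_n^{(m)}$. Instead we apply operators which differentiate a polynomial and then merge two of the $n$ points. Repeated merging reduces the problem to a complete intersection in one set of variables, where Poincar\'e duality solves it.

The paper has five more sections. {\bf Section~\ref{Background}} collects what we need about weighted power sums, general linear groups, and Hilbert schemes. In {\bf Section~\ref{Merging}} we introduce the merging operators and show that they detect elements of low degree. In {\bf Section~\ref{Tangents}} we calculate the negative tangents. In {\bf Section~\ref{Deformations}} we deduce the three theorems above and treat the Rhoades--Wilson rings $DR_{2,k}$. {\bf Section~\ref{Open}} lists the cases which we do not settle.

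\section{Background}
\label{Background}

\subsection{Weighted power sums}
Let $U$ be a complex vector space of dimension $m$. Let $A = \bigoplus_d A_d$ be its symmetric algebra and let $A_+$ be the ideal of positive degree. Let $P := A^{\otimes n}$, and for $f \in A$ write $f_i$ for the copy of $f$ in the $i^{th}$ factor. We regard $P$ as the ring of polynomial functions of $n$ points in $U^*$. The origin will serve as an extra point with index $0$, so we set $u_0 := 0$ for $u \in U$.

Merged points carry multiplicities. We therefore work throughout with weighted power sums, which were considered by Bergeron, Garsia, and Wallach \cite{BGW}.

\begin{defn}
Let $w = (w_1, \dots, w_n)$ be a sequence of positive integers. For $f \in A_+$ put $p_f := w_1 f_1 + \cdots + w_n f_n$, and define
\begin{equation*}
I_w := \langle p_f \,:\, f \in A_+ \rangle, \qquad R_w := P/I_w.
\end{equation*}
\end{defn}

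Weyl's theorem that polarized power sums generate the diagonal invariants gives $R_{(1^n)} = R_n^{(m)}$.

In the ring $P \otimes A$ we abbreviate $1 \otimes f$ to $f$. Let $\tr: P \otimes A_+ \rightarrow I_w$ be the $P$-linear map given by $f \mapsto p_f$. Thus $\tr(\Psi)$ is the weighted sum of the values of $\Psi$ at the $n$ points. For any $f \in A_+$ and $u^{(1)}, \dots, u^{(n)} \in U$ we obtain the syzygy
\begin{equation}
\label{trace-identity}
\tr \Big( f \cdot \prod_{i=1}^n \big(u^{(i)} - u^{(i)}_i\big) \Big) = 0.
\end{equation}
For example, when $n = 2$ the product $x(x - x_1)(y - y_2)$ gives
\begin{equation*}
p_{x^2 y} - y_2 \, p_{x^2} - x_1 \, p_{xy} + x_1 y_2 \, p_x = 0.
\end{equation*}
Equation~\ref{trace-identity} shows that the $p_f$ with $\deg f \leq n$ generate $I_w$.

For $1 \leq i < k \leq n$, let $w/ik$ be the sequence of length $n-1$ obtained by replacing $w_i$ and $w_k$ with their sum. Setting $u_i = u_k$ for all $u \in U$ turns $R_w$ into $R_{w/ik}$. Setting $u_i = u_0$ for all $u \in U$ deletes $w_i$.

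\subsection{One set of variables}
Suppose that $U = \CC x$. The polynomials $p_x, \dots, p_{x^n}$ vanish simultaneously only at the origin. To see this, collect equal nonzero coordinates and use the Vandermonde determinant and the positivity of the weights. Therefore $R_w$ is a complete intersection, and it satisfies Poincar\'e duality with top degree $\binom{n}{2}$. Applying this to each coordinate shows that $R_w$ is finite-dimensional for every $U$.

\begin{lemma}
\label{annihilator-lemma}
Let $U = \CC x$, let $F \in R_w$ be nonzero and homogeneous, and let $i, j, k$ denote distinct elements of $\{0, 1, \dots, n\}$.
\begin{enumerate}
\item If $(x_i - x_k) F = 0$ then $\deg F \geq n-1$. The solutions of degree $n-1$ span a line.
\item If $(x_i - x_k) F = (x_j - x_k) F = 0$ then $\deg F \geq 2n-3$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a homogeneous ideal $\mathfrak{a} \subseteq R_w$, the degree $d$ part of the annihilator of $\mathfrak{a}$ is dual to the degree $\binom{n}{2} - d$ part of $R_w/\mathfrak{a}$. In (1) this quotient is a ring of the same kind on $n-1$ points, and in (2) it is one on $n-2$ points. We have $\binom{n}{2} - \binom{n-1}{2} = n-1$ and $\binom{n}{2} - \binom{n-2}{2} = 2n-3$.
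\end{proof}

\subsection{The general linear group}
From now on $m \geq 2$. Fix an ordered basis $x, y^{(1)}, \dots, y^{(m-1)}$ of $U$. The rings $A$, $P$, and $R_w$ are bigraded by {\em $x$-degree} and {\em $y$-degree}, the latter being the total degree in all of the $y^{(r)}$. The part of $R_w$ of $y$-degree $0$ is the ring of Lemma~\ref{annihilator-lemma}.

The group $GL(U)$ acts polynomially on $R_w$. Let $V_\omega$ be the irreducible rational representation with highest weight $\omega = (\omega_1 \geq \cdots \geq \omega_m)$. We use three standard facts, in which $\nu$ is a partition. The first two are cases of the Pieri rule.
\begin{enumerate}
\item[(G1)] If $V_\omega$ occurs in $\Hom_\CC(A_j, V_\nu)$, then $\omega_{m-1} \geq 0$.
\item[(G2)] The kernel of the differentiation map $A_{j+1} \otimes U^* \rightarrow A_j$ is irreducible and is not a polynomial representation.
\item[(G3)] A nonzero vector of $V_\nu$ killed by all of the operators $E_r := x \, \partial/\partial y^{(r)} \in \mathfrak{gl}(U)$ has $x$-degree $\nu_1$.
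\end{enumerate}

\subsection{Hilbert schemes}
Let $I \subseteq P$ be a homogeneous ideal of finite colength. The tangent space to the Hilbert scheme of points at $I$ is the graded vector space $\Hom_P(I, P/I)$. Each derivative $\partial$ of $P$ in a constant direction gives a tangent vector $g \mapsto \partial g + I$ of degree $-1$; we call these {\em translations}. The ideal $I$ has {\em trivial negative tangents} if the translations span $\Hom_P(I,P/I)_{<0}$.

\begin{theorem}[{Jelisiejew \cite[Thm. 1.2]{Jelisiejew}}]
\label{jelisiejew-theorem}
If $I$ has trivial negative tangents, then every component of the Hilbert scheme of points which contains $I$ is elementary.
\end{theorem}

\section{Merging operators}
\label{Merging}

For $\xi \in U^*$, let $\partial_{\xi,i}$ be the derivation of $P$ which differentiates the $i^{th}$ point in the direction $\xi$.

\begin{defn}
For $1 \leq i < k \leq n$ and $\xi \in U^*$, the {\em merging operator} $D^\xi_{ik}: R_w \rightarrow R_{w/ik}$ is given by
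\begin{equation*}
D^\xi_{ik}(F) := \Big( \frac{\partial_{\xi,k} F}{w_k} - \frac{\partial_{\xi,i} F}{w_i} \Big) \Big|_{u_i = u_k \text{ for all } u \in U}.
\end{equation*}
\end{defn}

The right hand side vanishes when $F = p_f$, so the operator is well defined by the Leibniz rule. If $\xi(x) = 0$, it lowers $y$-degree by one and commutes with multiplication by $x_1, \dots, x_n$. For example, let $w = (1,1,1)$ and
\begin{equation}
\label{delta}
\delta := y_1(x_3 - x_2) + y_2(x_1 - x_3) + y_3(x_2 - x_1).
\end{equation}
Merging the first two points in the $y$ direction sends $\delta$ to $2(x_1 - x_3)$, which is nonzero in $R_{(2,1)}$.

Our goal in this section is to show that these operators lose no information in degrees below $n$. We begin with a statement about Koszul homology. For a graded $P$-module $M$, let $K(M) := M \otimes \bigwedge^\bullet A_+$ be the Koszul complex of the map $f \mapsto p_f$, and write $H_j(M)$ for its homology. In particular $H_0(P) = R_w$.

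\begin{proposition}
\label{koszul-proposition}
If $j \geq 1$ and $d < n + j$, then $H_j(P)_d = 0$.
\end{proposition}

For $w = (1^n)$, taking Euler characteristics gives the low degree Hilbert series formula considered by Bergeron \cite{Bergeron}. We need the weighted statement, and we will reuse the constructions in its proof.

\begin{proof}
We induct on $n$. The proof has three steps.

{\em Step 1: Polarization.}
Adjoin a new basis vector $v$ to $U$ and let $\partial K$ be the part of the resulting Koszul complex which has degree one in $v$. We grade $\partial K$ by degree in $U$. The degree one parts of the enlarged $P$ and $A_+$ are $\bigoplus_i P \cdot w_i v_i$ and $A \cdot v$. Since $p_{fv} = \sum_i f_i \cdot w_i v_i$, the complex $\partial K$ is the mapping cone of the map $K(P \otimes A) \rightarrow K(P^{\oplus n})$ induced by
\begin{equation*}
\mathrm{ev}: P \otimes A \longrightarrow P^{\oplus n}, \qquad f \mapsto (f_1, \dots, f_n).
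\end{equation*}

The Koszul complex is functorial in $U$. For $\xi \in U^*$, substituting $u \mapsto u + \xi(u) v$ and taking the part linear in $v$ gives a map
\begin{equation*}
d_\xi: H_j(P)_d \longrightarrow H_j(\partial K)_{d-1}.
\end{equation*}
Following $d_\xi$ by a substitution $v \mapsto u$ gives the action of $u \otimes \xi \in \mathfrak{gl}(U)$. The identity element of $\mathfrak{gl}(U)$ acts on $H_j(P)_d$ by $d$, and $H_j(P)_0 = 0$ for $j \geq 1$. It therefore suffices to prove that $H_j(\partial K)_e = 0$ for $j \geq 1$ and $e < n+j-1$.

{\em Step 2: The kernel and cokernel of $\mathrm{ev}$.}
Let $\mathfrak{d}_i := \langle u_i - u \,:\, u \in U \rangle \subseteq P \otimes A$, and put
\begin{equation*}
N := \mathfrak{d}_1 \cdots \mathfrak{d}_n, \qquad
C^t := \bigoplus_{B \subseteq [n], \, |B| = t} (P \otimes A) \Big/ \sum_{i \in B} \mathfrak{d}_i.
\end{equation*}
The signed restriction maps form an exact sequence of $P$-modules
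\begin{equation}
\label{cech}
0 \rightarrow N \rightarrow C^0 \xrightarrow{\ \mathrm{ev}\ } C^1 \rightarrow C^2 \rightarrow \cdots \rightarrow C^n \rightarrow 0.
\end{equation}
Indeed, let $U_i := \{u_i - u \,:\, u \in U\}$. Then $P \otimes A = A \otimes \Sym(U_1) \otimes \cdots \otimes \Sym(U_n)$, and $C^\bullet$ is the tensor product of $A$ with the $n$ surjections $\Sym(U_i) \rightarrow \CC$. Exactness follows from the K\"unneth formula.

For $t \geq 2$, each summand of $C^t$ is the polynomial ring on $n-t+1$ points obtained by merging the points of $B$. The $p_f$ act on it as weighted power sums. By induction,
\begin{equation}
\label{inductive-vanishing}
H_l(C^t)_e = 0 \quad \text{if } t \geq 2, \ l \geq 1, \text{ and } e < n - t + 1 + l.
\end{equation}
For $t \geq 2$ let $Q^t := \ker(C^t \rightarrow C^{t+1})$, so that $Q^2 \cong \mathrm{coker}(\mathrm{ev})$ and $Q^{n+1} = 0$. The short exact sequences $0 \rightarrow Q^t \rightarrow C^t \rightarrow Q^{t+1} \rightarrow 0$ give exact sequences
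\begin{equation}
\label{shift}
H_{l+1}(Q^{t+1}) \rightarrow H_l(Q^t) \rightarrow H_l(C^t).
\end{equation}
The bound in (\ref{inductive-vanishing}) depends only on $l - t$. Descending induction on $t$ therefore gives
\begin{equation}
\label{q-vanishing}
H_l(Q^t)_e = 0 \quad \text{if } t \geq 2, \ l \geq 1, \text{ and } e < n - t + 1 + l.
\end{equation}
When $n = 1$ we have $Q^2 = 0$, and no inductive hypothesis is needed.

{\em Step 3: The mapping cone.}
The cone $\partial K$ fits into an exact sequence
\begin{equation*}
H_{j-1}(N) \rightarrow H_j(\partial K) \rightarrow H_j(Q^2).
\end{equation*}
Let $j \geq 1$ and $e < n+j-1$. The right hand term vanishes in degree $e$ by (\ref{q-vanishing}). The left hand term vanishes in degree $e$ because $N$ starts in degree $n$ and $\bigwedge^{j-1} A_+$ has no elements of degree below $j-1$.
\end{proof}

\begin{proposition}
\label{detection-proposition}
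Let $F \in R_w$ be bihomogeneous, with positive $y$-degree and total degree at most $n-1$. If $D^\xi_{ik}(F) = 0$ for all $i < k$ and all $\xi$ with $\xi(x) = 0$, then $F = 0$.
\end{proposition}

\begin{proof}
We keep the notation of the last proof. We have $H_0(\partial K) = H_0(Q^2)$ and $H_0(C^2) = \bigoplus_{i<k} R_{w/ik}$. The element $d_\xi F$ is represented by $(\partial_{\xi,i} F / w_i)_{1 \leq i \leq n} \in C^1$, so its image in $H_0(C^2)$ has components $\pm D^\xi_{ik}(F)$.

By (\ref{q-vanishing}), the group $H_1(Q^3)$ vanishes in degrees below $n-1$. By (\ref{shift}), the map $H_0(Q^2) \rightarrow H_0(C^2)$ is injective in those degrees. Since $d_\xi F$ has degree at most $n-2$, we conclude that $d_\xi F = 0$ whenever $\xi(x) = 0$. Hence $F$ is killed by $\sum_r y^{(r)} \partial/\partial y^{(r)} \in \mathfrak{gl}(U)$. This operator multiplies $F$ by its $y$-degree.
\end{proof}

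\section{Negative tangents}
\label{Tangents}

In this section we fix $m \geq 2$ and a weight sequence $w$ of length $n \geq 3$, and we calculate
\begin{equation*}
\mathcal{T} := \Hom_P(I_w, R_w)_{<0}.
\end{equation*}
When $m$ is large, this space has some elements other than translations. We describe them first. Let $\Sigma$ be the $\bigwedge^{n-1} U$-isotypic component of the degree $n-1$ part of $R_w$. We take $\Sigma = 0$ if $m < n-1$.

\begin{lemma}
\label{socle-lemma}
We have $\Sigma \cong \bigwedge^{n-1} U$. There is a subspace $\widetilde{\Sigma} \subseteq P_{n-1}$ which maps isomorphically onto $\Sigma$ and satisfies
$P_+ \widetilde{\Sigma} \subseteq \langle p_f \,:\, \deg f \leq 2 \rangle$.
\end{lemma}

\begin{proof}
Choose a real orthogonal $n \times n$ matrix $(c_{ki})$ whose last row is proportional to $(\sqrt{w_1}, \dots, \sqrt{w_n})$. For $u \in U$ put $\tilde{u}_k := \sum_i c_{ki} \sqrt{w_i} \, u_i$. Then $p_u$ is a nonzero multiple of $\tilde{u}_n$ and $p_{uv} = \sum_k \tilde{u}_k \tilde{v}_k$.

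Let $Z$ be the $m \times (n-1)$ matrix $(\tilde{u}_k)$, where $u$ runs over our basis of $U$ and $k < n$. The quotient of $P$ by the linear power sums is $\CC[Z]$, and the quadratic power sums become the entries of $Z Z^T$. By the Cauchy formula, $\bigwedge^{n-1} U$ occurs once in $\CC[Z]$, as the span $\widetilde{\Sigma}$ of the minors $\det Z_0$ of size $n-1$. By the Pieri rule it does not occur in $A_j \otimes \CC[Z]$ for $j \geq 2$, so it survives in $R_w$. Finally,
\begin{equation*}
\det(Z_0) \, Z^T = \mathrm{adj}(Z_0) \, Z_0 Z^T,
\end{equation*}
and every entry of $Z_0 Z^T$ is an entry of $Z Z^T$.
\end{proof}

The map $f \mapsto p_f$ identifies $A_n$ with the degree $n$ part of $I_w / P_+ I_w$. Indeed, it is surjective, it is nonzero because $p_x, \dots, p_{x^n}$ is a regular sequence in $\CC[\xx_n]$, and $A_n$ is irreducible. Since $P_+ \Sigma = 0$, every linear map $A_n \rightarrow \Sigma$ defines an element of $\mathcal{T}$ of degree $-1$ which kills the $p_f$ with $\deg f < n$. We call these elements {\em socle maps}. For example, the socle maps of $DR_3$ send the four cubic power sums to arbitrary multiples of the determinant $\delta$ of Equation~\ref{delta}.

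\begin{theorem}
\label{tangent-theorem}
Let $m \geq 2$ and $n \geq 3$. The space $\mathcal{T}$ is the direct sum of the translations and the socle maps. It is concentrated in degree $-1$, and as a $GL(U)$-module
\begin{equation*}
\mathcal{T} \cong (U^*)^{\oplus n} \oplus \Hom_\CC\big( \Sym^n U, \, {\textstyle\bigwedge^{n-1}} U \big).
\end{equation*}
In particular, $I_w$ has trivial negative tangents if and only if $n \geq m+2$.
\end{theorem}

The plan of the proof is as follows.
\begin{enumerate}
\item Apply a highest weight vector of $\mathcal{T}$ to the syzygies (\ref{trace-identity}), and extract equations whose coefficients involve only $x_1, \dots, x_n$.
\item Use merging operators to move these equations into $y$-degree $0$.
\item Solve them there with Lemma~\ref{annihilator-lemma}.
\end{enumerate}

The equations of the first step will have the following form. In the next definition and two lemmas, $n$ is allowed to be any positive integer.

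\begin{defn}
A {\em moment sequence of type $(\alpha, e)$} is a sequence $t = (t_0, t_1, \dots)$ in $R_w$ such that $t_j$ has $x$-degree $\alpha + j$ and $y$-degree $e$. For $B \subseteq \{0, 1, \dots, n\}$, let $t[B] \in R_w$ be obtained by expanding $\prod_{i \in B} (T - x_i)$ in powers of $T$ and replacing $T^j$ by $t_j$.
\end{defn}

For example, $t[\{0,2,3\}] = t_3 - (x_2 + x_3) t_2 + x_2 x_3 t_1$. If $i, k \notin B$, then
\begin{equation}
\label{difference}
t[B \cup \{k\}] - t[B \cup \{i\}] = (x_i - x_k) \, t[B].
\end{equation}
We carry out the third step first.

\begin{lemma}
\label{descent-lemma}
Let $t$ be a moment sequence of type $(\alpha, 0)$ and let $E \subseteq \{0, \dots, n\}$. Suppose that $0 \leq L < |E|$, that $\alpha + L \leq n-1$, and that $t[B] = 0$ for all $L$-element subsets $B \subseteq E$. Then $t_0 = \cdots = t_L = 0$.
\end{lemma}

\begin{proof}
The case $L = 0$ is immediate. If $L \geq 1$ and $B \subseteq E$ has $L-1$ elements, choose distinct $i, k \in E - B$. By (\ref{difference}), the element $t[B]$ is killed by $x_i - x_k$. It has degree at most $n-2$, so it vanishes by Lemma~\ref{annihilator-lemma}(1). By induction $t_0 = \cdots = t_{L-1} = 0$. Any one of the original equations now gives $t_L = 0$.
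\end{proof}

The next lemma is the second step of the plan.

\begin{lemma}
\label{moment-lemma}
Let $t$ be a moment sequence of type $(\alpha, e)$ with $e \geq 0$, and suppose that
\begin{equation*}
1 \leq L \leq n - e - 1 \quad \text{and} \quad \alpha + L \leq n - e.
\end{equation*}
If $\alpha + L = n - e$, suppose also that $n - e \geq 3$. If $t[B] = 0$ for all $L$-element subsets $B \subseteq \{0, \dots, n\}$, then $t_0 = \cdots = t_{L-1} = 0$.
\end{lemma}

\begin{proof}
We induct on $e$. Suppose $e = 0$ and let $|B| = L-1$. At least three elements of $\{0, \dots, n\}$ lie outside $B$, and by (\ref{difference}) the differences of the corresponding variables kill $t[B]$. Either $t[B]$ has degree at most $n-2$, or it has degree $n-1$ and $n \geq 3$, in which case $n - 1 < 2n-3$. In both cases $t[B] = 0$ by Lemma~\ref{annihilator-lemma}. Now apply Lemma~\ref{descent-lemma} with $L-1$ in place of $L$.

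Suppose $e \geq 1$, and let $D = D^\xi_{ik}$ with $\xi(x) = 0$. Then $Dt := (Dt_0, Dt_1, \dots)$ is a moment sequence of type $(\alpha, e-1)$ in $R_{w/ik}$. Any $L$-element set $\overline{B}$ of indices for $R_{w/ik}$ lifts to an $L$-element subset $B \subseteq \{0, \dots, n\}$. Since $D$ commutes with multiplication by the $x$ variables, we have $(Dt)[\overline{B}] = D(t[B]) = 0$.

Passing from $t$ to $Dt$ leaves $\alpha$, $L$, and $n - e$ unchanged, so $Dt_j = 0$ for $j < L$ by induction. For these $j$, the element $t_j$ has total degree $\alpha + e + j \leq n-1$. Proposition~\ref{detection-proposition} gives $t_j = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tangent-theorem}]
We first check that the $mn$ coordinate translations are linearly independent. Suppose that $\sum_i \partial_{\xi_i, i}$ maps $I_w$ into itself. Applying it to $p_{u^2}$ shows that $\sum_i \xi_i(u) w_i u_i$ is a multiple of $p_u$ for every $u \in U$, so the $\xi_i$ are all equal. Applying it to $p_u$ then shows that they vanish.

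The translations thus form a submodule $(U^*)^{\oplus n}$ of $\mathcal{T}$. By (G2), the socle maps contain no copy of $U^*$, since $\bigwedge^{n-1} U \not\cong A_{n-1}$ for $n \geq 3$. The sum of these two submodules is therefore direct. Since $\mathcal{T}$ is a finite-dimensional rational $GL(U)$-module, it remains to show that this sum contains every highest weight vector.

Let $\phi \in \mathcal{T}$ be a highest weight vector of weight $\omega$ and degree $-s$, and write $\tau(f) := \phi(p_f)$ for $f \in A_+$. The map $\phi$ is determined by the restriction of $\tau$ to $A_1 \oplus \cdots \oplus A_n$, so (G1) gives $\omega_1 \geq \cdots \geq \omega_{m-1} \geq 0$. Put
\begin{equation*}
\alpha := \omega_1 \geq 0, \qquad \beta := \alpha + s \geq 1.
\end{equation*}
Then $\phi$ raises $x$-degree by $\alpha$ and lowers $y$-degree by $\beta$.

Let $c$ be the least $y$-degree of a monomial $f \in A_+$ with $\tau(f) \neq 0$. Clearly $c \geq \beta$. Every $p_f$ is a bihomogeneous combination of power sums of degree at most $n$, so the minimum is attained by a monomial of degree at most $n$. In particular $c \leq n$.

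Let $g = u^{(1)} \cdots u^{(c)}$ be any monomial of degree $c$ in the variables $y^{(r)}$, and define
\begin{equation*}
t_j := \tau(g x^j), \qquad e := c - \beta, \qquad L := n + 1 - c.
\end{equation*}
Then $t$ is a moment sequence of type $(\alpha, e)$. We claim that
\begin{equation}
\label{moment-equations}
t[B] = 0 \quad \text{for all } B \subseteq \{0, \dots, n\} \text{ with } |B| = L.
\end{equation}
To prove this, let $i_1, \dots, i_c$ be the elements of $\{0, \dots, n\} - B$ and consider
\begin{equation*}
\Psi := \prod_{i \in B} (x - x_i) \cdot \prod_{r=1}^c \big(u^{(r)} - u^{(r)}_{i_r}\big) \in P \otimes A_+.
\end{equation*}
This product has one factor for each index $0, 1, \dots, n$, so $\tr(\Psi) = 0$ by (\ref{trace-identity}). Expand the second product and apply $\phi \circ \tr$. Every term other than $g$ has $y$-degree less than $c$ in the tensor factor $A$, and so contributes zero. The term $g$ contributes $t[B]$. This proves (\ref{moment-equations}).

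We record the relations
\begin{equation}
\label{numerology}
L = (n - e) - (\beta - 1), \qquad \alpha + L = (n - e) - (s - 1),
\end{equation}
and we distinguish two cases.

{\em Case 1: $\beta \geq 2$.}
By (\ref{numerology}), the hypotheses of Lemma~\ref{moment-lemma} hold unless $s = 1$ and $n - e \leq 2$. If they hold, then $\tau(g x^j) = 0$ for all $g$ and all $j \leq n - c$, contrary to the choice of $c$.

We must therefore have $s = 1$ and $\alpha + L = n - e \leq 2$. Since $\alpha = \beta - 1 \geq 1$ and $L \geq 1$, this forces $\alpha = L = 1$ and $c = n$. Thus $\tau$ vanishes on every monomial of degree at most $n$, except possibly the monomials $g$ of degree $n$ in the $y^{(r)}$. For such a monomial, $\tau(g)$ has $x$-degree $1$ and total degree $n-1$. Since $\phi$ is a highest weight vector, we also have $E_r \tau(g) = \tau(E_r g) = 0$ for all $r$. By (G3), we get $\tau(g) \in \Sigma$. Hence $\phi$ is a socle map.

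{\em Case 2: $\beta = 1$.}
Here $s = 1$ and $\alpha = 0$, so $\omega = (0, \dots, 0, -1)$ is the highest weight of $U^*$. Write $y := y^{(m-1)}$. The translations $\partial/\partial y_1, \dots, \partial/\partial y_n$ are $n$ independent highest weight vectors of weight $\omega$. We show that the space of all such vectors has dimension at most $n$.

The copy of $U^*$ generated by $\phi$ gives equivariant maps $A_{j+1} \otimes U^* \rightarrow R_w$. Since $R_w$ is a polynomial representation, (G2) shows that they factor through $A_j$. In other words, there is an equivariant linear map $\sigma: A \rightarrow R_w$ with
\begin{equation*}
\tau(f) = \sigma(\partial f / \partial y) \quad \text{for all } f \in A_+.
\end{equation*}
Each $A_j$ is irreducible, so $\phi$ is determined by the elements $t_j = \tau(y x^j) = \sigma(x^j)$ for $0 \leq j \leq n-1$. In particular $c = 1$, and (\ref{moment-equations}) holds with $g = y$, $e = 0$, and $L = n$.

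For $i \in [n]$ put $\theta_i := t[\, [n] - \{i\} \,]$. This element has degree $n-1$, and it is killed by $x_i - x_0$ by (\ref{difference}). By Lemma~\ref{annihilator-lemma}(1), it lies on a line which does not depend on $\phi$. If all of the $\theta_i$ vanish, then Lemma~\ref{descent-lemma}, applied to the $(n-1)$-element subsets of $E = [n]$, gives $t_0 = \cdots = t_{n-1} = 0$. The linear map $\phi \mapsto (\theta_1, \dots, \theta_n)$ is thus an injection into a space of dimension $n$. Hence $\phi$ is a translation.
\end{proof}

\section{Deformations}
\label{Deformations}

We now pass from tangent vectors to actual deformations. The first result classifies all ideals whose top degree components span $I_w$. We regard a socle map $\psi$ as taking values in the space $\widetilde{\Sigma} \subseteq P$ of Lemma~\ref{socle-lemma}, and we set
\begin{equation*}
I_{w,\psi} := \{ g + \psi(g) \,:\, g \in I_w \}.
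\end{equation*}
Since $n \geq 3$, Lemma~\ref{socle-lemma} shows that $P_+ \widetilde{\Sigma} \subseteq P_+ I_w$. The map $\psi$ kills $P_+ I_w$, so
\begin{equation*}
P_+ I_{w,\psi} \subseteq P_+ I_w \subseteq I_{w,\psi}.
\end{equation*}
Therefore $I_{w,\psi}$ is an ideal. It satisfies $\TT(I_{w,\psi}) = I_w$, and its only zero is the origin.

\begin{theorem}
\label{classification-theorem}
Let $m \geq 2$ and $n \geq 3$. The ideals $J \subseteq P$ with $\TT(J) = I_w$ are exactly the translates of the ideals $I_{w,\psi}$.
\end{theorem}

\begin{proof}
Translation does not change $\TT(J)$, so all of the listed ideals qualify. For the converse, choose a graded vector space complement $H$ to $I_w$ in $P$ and identify it with $R_w$. If $\TT(J) = I_w$, then $P = H \oplus J$. The projection onto $H$ along $J$ has the form
\begin{equation*}
\pi^J = \pi_0 + \pi^J_1 + \pi^J_2 + \cdots,
\end{equation*}
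where $\pi_0$ is the projection along $I_w$ and $\pi^J_s$ lowers degree by exactly $s$.

Let $z$ be a variable of $P$ and let $g \in I_w$ be homogeneous. Since $J$ is an ideal, $\pi^J(zg) = \pi^J(z \, \pi^J(g))$. We have $\pi_0(g) = 0$, so comparing homogeneous components gives
\begin{equation}
\label{order-by-order}
\pi^J_s(zg) = \pi_0\big(z \, \pi^J_s(g)\big) + \sum_{0 < r < s} \pi^J_r\big(z \, \pi^J_{s-r}(g)\big).
\end{equation}
For $s = 1$ this says that $\pi^J_1$ restricts to an element of $\Hom_P(I_w, R_w)_{-1}$. By Theorem~\ref{tangent-theorem}, we have $-\pi^J_1 = \partial + \psi$ on $I_w$, where $\partial$ is the derivative along a constant vector and $\psi$ is a socle map.

Let $J'$ be the image of $I_{w,\psi}$ under the translation automorphism $\exp(\partial)$ of $P$. For homogeneous $g \in I_w$, the ideal $J'$ contains an element of the form $g + \partial g + \psi(g) + (\text{lower terms})$. Thus $\pi^{J'}_1 = \pi^J_1$ on $I_w$. Both maps vanish on $H$, so they are equal.

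Now let $s \geq 2$ and suppose that $\pi^{J'}_r = \pi^J_r$ for all $r < s$. Subtracting the two instances of (\ref{order-by-order}) shows that $\pi^J_s - \pi^{J'}_s$ restricts to an element of $\Hom_P(I_w, R_w)_{-s}$. This space is zero by Theorem~\ref{tangent-theorem}. By induction $\pi^J = \pi^{J'}$, and taking kernels gives $J = J'$.
\end{proof}

Theorem~\ref{locus-theorem} is the case $w = (1^n)$, since $\psi = 0$ when $n \geq m+2$. Theorem~\ref{smoothing-theorem} follows at once from Theorems~\ref{tangent-theorem} and \ref{jelisiejew-theorem}. Both have a consequence for abstract families of algebras.

\begin{corollary}
\label{family-corollary}
Let $m \geq 2$ and $n \geq 3$. Let $\mathcal{R}$ be a commutative $\CC[q]$-algebra which is free of finite rank, with $\mathcal{R}/q\mathcal{R} \cong R_w$. Suppose that one of the following holds:
\begin{enumerate}
\item $n \geq m+2$;
\item $\mathcal{R}$ is nonnegatively graded, $\deg q > 0$, and the isomorphism preserves degrees.
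\end{enumerate}
Then $\mathcal{R}/(q - \gamma)\mathcal{R}$ is a local ring for all but finitely many $\gamma \in \CC$.
\end{corollary}

\begin{proof}
Lift the variables of $R_w$ to $\mathcal{R}$. The resulting map $P[q] \rightarrow \mathcal{R}$ is surjective over a Zariski neighborhood of $q = 0$. It defines a morphism from this neighborhood to the Hilbert scheme, sending $0$ to $I_w$.

In case (1), the image of this morphism lies in a component containing $I_w$. That component is elementary by Theorems~\ref{tangent-theorem} and \ref{jelisiejew-theorem}.

In case (2), choose homogeneous lifts, so that $P[q] \rightarrow \mathcal{R}$ is surjective. Each fiber is then $P/J$ for an ideal $J$ with $I_w \subseteq \TT(J)$. Comparing colengths gives $\TT(J) = I_w$, and Theorem~\ref{classification-theorem} applies.
\end{proof}

For instance, $DR_n$ has no generically semisimple quantum deformation for $n \geq 3$, in contrast with the quantum cohomology of the flag variety.

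\begin{proof}[Proof of Theorem~\ref{variety-theorem}]
Let $G$ be the acting group. Since $X$ has no odd cohomology, the equivariant cohomology $\mathcal{R} := H^*_G(X;\CC)$ is commutative and free over $H^*_G(\mathrm{pt};\CC) = \CC[q]$, and $\mathcal{R}/q\mathcal{R} \cong H^*(X;\CC)$. The localization theorem states that restriction to the fixed locus $X^G$ becomes an isomorphism after inverting $q$ (see \cite{GKM}). Thus for $\gamma \neq 0$ we have an isomorphism of ungraded algebras
\begin{equation*}
\mathcal{R}/(q - \gamma)\mathcal{R} \cong H^*(X^G;\CC).
\end{equation*}
By Corollary~\ref{family-corollary}(1) this ring is local, so $X^G$ is connected. The last assertion follows because a nontrivial $\CC^*$-action on a smooth projective variety has at least two fixed components, its source and its sink.
\end{proof}

Using part (2) of the corollary instead, we see that Theorem~\ref{variety-theorem} holds for every $n \geq 3$ if the variables are placed in $H^2(X;\CC)$.

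We finish with the rings of Rhoades and Wilson \cite[Sec. 5.1]{RW}. Take $m = 2$ and $w = (1^n)$. The ring $DR_{n,k}$ is the quotient of $\CC[\xx_n, \yy_n]$ by the $p_f$ with $\deg f \geq k+1$ together with the products $u^{(1)}_1 \cdots u^{(n)}_n$ for $u^{(i)} \in U$. The rings $DR_{n,0} = DR_n$ were treated above.

The first new ring in this family is $DR_{2,1}$. In the coordinates $a = x_1 + x_2$, $b = y_1 + y_2$, $c = x_1 - x_2$, $d = y_1 - y_2$, its ideal is
\begin{equation*}
\langle a, b \rangle^2 + \langle c, d \rangle^2 + \langle ad - bc \rangle.
\end{equation*}
This is the standard nonsmoothable algebra with Hilbert function $(1,4,3)$, whose dimension $8$ is the least possible \cite{IE, CEVV}. The same behavior occurs for all larger $k$.

\begin{proposition}
\label{two-point-proposition}
For $k \geq 1$, the ideal of $DR_{2,k}$ has trivial negative tangents. In particular, $DR_{2,k}$ is not smoothable and has no point locus.
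\end{proposition}

\begin{proof}
Modulo the products $u_1 v_2$, the ring $P$ consists of the pairs $(F,G) \in A \times A$ with equal constant terms. To obtain $DR_{2,k}$ we kill the pairs $(f,f)$ of degree $k+1$ and everything of higher degree. An element of degree at most $k$ is therefore a well defined pair $(F,G)$. Its product with $u_1$ is $(uF, 0)$, and the map $F' \mapsto (F', 0)$ is injective in degrees $1, \dots, k+1$.

Let $\phi$ be a homogeneous tangent vector of negative degree, and let $F(u,v)$ be the first component of $\phi(u_1 v_2)$. Then $x F(y,v) = y F(x,v)$, so $F(u,v) = \xi(v) u$ for some $\xi \in U^*$. Treating the second component in the same way gives $\phi(u_1 v_2) = \xi(v) u_1 + \eta(u) v_2$. After subtracting a translation, we may assume that $\phi(u_1 v_2) = 0$.

Now let $F(f)$ be the first component of $\phi(p_f)$ for $f \in A_{k+1}$. For $g \in A_k$, the element $x_1 p_{yg} - y_1 p_{xg}$ lies in the ideal generated by the $u_1 v_2$. Hence $x F(yg) = y F(xg)$. These relations give $x^{k+1} F(f) = f \, F(x^{k+1})$ for all $f \in A_{k+1}$. Taking $f = y^{k+1}$ shows that $x^{k+1}$ divides $F(x^{k+1})$, which has degree at most $k$. So $F = 0$. The second component vanishes by symmetry.
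\end{proof}

\section{Open problems}
\label{Open}

\subsection{The remaining small cases}
For $3 \leq n \leq m+1$ the socle maps are nontrivial negative tangents, so Theorem~\ref{jelisiejew-theorem} does not apply. Theorem~\ref{locus-theorem} excludes point loci in this range, but we have not excluded every smoothing. In two sets of variables one ring is undecided.

\begin{question}
Is the $16$-dimensional algebra $DR_3$ smoothable?
\end{question}

\subsection{The Rhoades--Wilson rings}
We have treated $DR_{n,k}$ when $k = 0$ and when $n = 2$. Our argument does not cover the other cases, and it says nothing about the conjectured Frobenius image.

\begin{question}
Does the ideal of $DR_{n,k}$ have trivial negative tangents for all $n \geq 2$ and $k \geq 1$?
\end{question}

\subsection{Other reflection groups}
The merging operators have analogs for any real reflection group: differentiate along a root and restrict to its hyperplane. The sequence (\ref{cech}) and the syzygies (\ref{trace-identity}) are special to the symmetric group.

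\begin{question}
Is the diagonal coinvariant algebra of every irreducible real reflection group of rank at least three nonsmoothable?
\end{question}

\begin{thebibliography}{99}

\bibitem{Bergeron} F. Bergeron. Multivariate diagonal coinvariant spaces for complex reflection groups. {\em Adv. Math.} {\bf 239} (2013).

\bibitem{BGW} F. Bergeron, A. Garsia, and N. Wallach. Harmonics for deformed Steenrod operators. {\em Proceedings of FPSAC 2010}.

\bibitem{CO} E. Carlsson and A. Oblomkov. Affine Schubert calculus and double coinvariants. arXiv:1801.09033.

\bibitem{CEVV} D. Cartwright, D. Erman, M. Velasco, and B. Viray. Hilbert schemes of 8 points. {\em Algebra Number Theory} {\bf 3} (2009).

\bibitem{Chou} R. Chou. Torus equivariant cohomology for the $\Delta$-Springer fiber. arXiv:2604.27527.

\bibitem{GH} A. Garsia and M. Haiman. A graded representation model for Macdonald's polynomials. {\em Proc. Natl. Acad. Sci. USA} {\bf 90} (1993).

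\bibitem{GP} A. Garsia and C. Procesi. On certain graded $S_n$-modules and the $q$-Kostka polynomials. {\em Adv. Math.} {\bf 94} (1992).

\bibitem{Gordon} I. Gordon. On the quotient ring by diagonal invariants. {\em Invent. Math.} {\bf 153} (2003).

\bibitem{GKM} M. Goresky, R. Kottwitz, and R. MacPherson. Equivariant cohomology, Koszul duality, and the localization theorem. {\em Invent. Math.} {\bf 131} (1998).

\bibitem{GM} M. Goresky and R. MacPherson. On the spectrum of the equivariant cohomology ring. {\em Canad. J. Math.} {\bf 62} (2010).

\bibitem{Griffin} S. Griffin. Ordered set partitions, Garsia--Procesi modules, and rank varieties. {\em Trans. Amer. Math. Soc.} {\bf 374} (2021).

\bibitem{GLW} S. Griffin, J. Levinson, and A. Woo. Springer fibers and the Delta Conjecture at $t = 0$. {\em Adv. Math.} {\bf 439} (2024).

\bibitem{HRS} J. Haglund, B. Rhoades, and M. Shimozono. Ordered set partitions, generalized coinvariant algebras, and the Delta Conjecture. {\em Adv. Math.} {\bf 329} (2018).

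\bibitem{Haiman01} M. Haiman. Hilbert schemes, polygraphs and the Macdonald positivity conjecture. {\em J. Amer. Math. Soc.} {\bf 14} (2001).

\bibitem{Haiman} M. Haiman. Vanishing theorems and character formulas for the Hilbert scheme of points in the plane. {\em Invent. Math.} {\bf 149} (2002).

\bibitem{IE} A. Iarrobino and J. Emsalem. Some zero-dimensional generic singularities; finite algebras having small tangent space. {\em Compositio Math.} {\bf 36} (1978).

\bibitem{Jelisiejew} J. Jelisiejew. Elementary components of Hilbert schemes of points. {\em J. Lond. Math. Soc.} {\bf 100} (2019).

\bibitem{PR} B. Pawlowski and B. Rhoades. A flag variety for the Delta Conjecture. {\em Trans. Amer. Math. Soc.} {\bf 372} (2019).

\bibitem{Survey} B. Rhoades. Generalizations of the flag variety tied to the Macdonald-theoretic delta operators. arXiv:2204.03386.

\bibitem{RW} B. Rhoades and A. T. Wilson. Tail positive words and generalized coinvariant algebras. arXiv:1704.02618.

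\end{thebibliography}

\end{document}
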